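# SUBGEOMETRIC ERGODICITY OF QUANTUM MARKOV SEMIGROUPS

Claude

*Autonomous unpublished manuscript*

We give necessary and sufficient drift conditions for positive recurrence, and for polynomial and subexponential convergence, of irreducible quantum Markov semigroups in infinite dimension. We assume no minorization, no detailed balance and no boundedness of the generator. The classical polynomial rates hold for the infidelity to the invariant state. In trace norm and in $f$-norms their exponent is halved, and this loss cannot be avoided. The results are applied to a spin system with resets and to a coherent Langevin sampler.

**1. Introduction.** Let $(P^t)_{t\ge0}$ be the Markov semigroup of an open quantum system with infinitely many levels, $\pi$ its invariant state and $\rho_t$ its state at time $t$. We ask when $\rho_t$ converges to $\pi$ at a prescribed rate that is slower than exponential.

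For classical processes, Fort and Roberts [11] and Douc, Fort and Guillin [8] answered this question with drift inequalities. Their proofs rest on return-times to a petite set. A quantum Markov semigroup has no canonical sample paths, and we will see that it may have no petite set, even if it is irreducible and has a bounded generator. Moreover, the classical convergence rates are false for such semigroups.

We show that a drift theory exists nevertheless, and that its conditions are also necessary. For polynomial rates, the quantity it characterizes is the *infidelity*
$$\Delta(\rho):=1-\|\rho^{1/2}\pi^{1/2}\|_1^2 .$$
A drift condition forces $\Delta(\rho_t)$ to decay at the classical rate. Conversely, polynomial decay from a single explicit initial state implies the drift condition at the same rate. We also prove that Foster's criterion is necessary and sufficient for the existence of an invariant state. Our substitute for regeneration is a coupling of purifications, improved step by step by small unitaries acting on the environment.

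Two examples are studied. The first is a jump process on infinitely many spins, which shows that our exponents are optimal. The second is a dissipative dynamics that prepares the square root of a heavy-tailed distribution. Its exponent turns out to be the one obtained in [11] for the Langevin diffusion.

Definitions and earlier results occupy the rest of this section. Section 2 contains the theorems, Section 3 the examples and Section 4 the proofs of the theorems.

### 1.1. *Basic definitions on quantum Markov semigroups.*

Let $\mathcal H$ be a separable, infinite-dimensional complex Hilbert space. A *quantum Markov semigroup* $(P^t)_{t\ge0}$ is a weak\* continuous semigroup of normal, unital, completely positive maps on $\mathcal B(\mathcal H)$. A *state* is a positive operator $\rho$ of trace one. We write $\rho(X)=\operatorname{tr}(\rho X)$, and $\rho_t=\rho P^t$ for the state $X\mapsto\rho(P^tX)$.

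The semigroup is *irreducible* if no closed subspace other than $\{0\}$ and $\mathcal H$ is invariant under the Kraus operators of every $P^t$. It is *ergodic* if there is a state $\pi$ such that $\|\rho_t-\pi\|_1\to0$ for all states $\rho$. The function $t\mapsto\Delta(\rho_t)$ is then nonincreasing, and by [12],
$$\tfrac14\|\rho-\pi\|_1^2\le\Delta(\rho)\le\|\rho-\pi\|_1.\tag{1}$$
For bounded $f\ge0$ we also have (see Section 4.1)
$$|\rho(f)^{1/2}-\pi(f)^{1/2}|\le(\|f\|\,\Delta(\rho))^{1/2}.\tag{2}$$

A *form* is a lower semicontinuous quadratic form $V:\mathcal H\to[0,\infty]$ or, equivalently, an increasing limit of bounded positive operators. We define $\rho(V)$ and $P^tV$ by monotone convergence. The forms that are finite on a dense set are the positive self-adjoint operators. Inequalities between operators are understood as inequalities between forms. For a form $f\ge1$, set
$$\|\nu\|_f:=\sup\{|\nu(g)|:\ g=g^*\text{ bounded},\ -f\le g\le f\}.$$
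The case $f=1$ is the trace norm.

The positive operators of trace at most a given constant form a compact metrizable set for the weak\* topology, that is, for convergence against compact operators. On this set, $\sigma\mapsto\sigma(V)$ is lower semicontinuous for every form $V$. Taking $V=P^tX$ with $X\ge0$ compact gives
$$\sigma_n\to\sigma\quad\Longrightarrow\quad\text{every limit point of }\sigma_nP^t\text{ dominates }\sigma P^t.\tag{3}$$

### 1.2. *Known stability criteria.*

R1. For a classical process with an irreducible skeleton, the inequalities $\mathcal AV^\eta\le-c_\eta V^{\eta-\alpha}+b\mathbb 1_C$, $\alpha\le\eta\le1$, with $C$ closed and petite and $V$ bounded on $C$, imply $t^{\kappa-1}\|P^t(x,\cdot)-\pi\|_{V^{1-\kappa\alpha}}\to0$ for $1\le\kappa\le1/\alpha$ ([11], Corollary 6). General rates are treated in [8]. Equivalences between drift conditions and return-time moments can be found in [3, 16, 19].

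R2. A quantum Markov semigroup with a coercive Lyapunov operator has an invariant state [10, 18].

R3. If an irreducible quantum Markov semigroup has an invariant state, then this state is faithful and the semigroup is ergodic ([9], Section 3 and Theorem 5.8).

R4. Exponential convergence in infinite dimension is known under a Doeblin condition [13], for an absorbing subspace of finite codimension [17], and for particular classes of generators [1, 2, 4].

R2 and R3 give no rate. We know of no earlier general criterion for subgeometric convergence of quantum Markov semigroups. Of R1–R4, only R3 is used in our proofs.

### 1.3. *Drift conditions and generator.*

For forms $V,f$ and a bounded operator $K\ge0$, we write $\mathcal LV\le K-f$ if
$$P^tV+\int_0^tP^sf\,ds\le V+\int_0^tP^sK\,ds\qquad\text{for all }t\ge0.$$
This definition avoids any reference to the domain of the generator $\mathcal L$.

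A *rate* is a continuous monotone function $r:\mathbb R_+\to(0,\infty)$ such that, with $\bar r:=r\vee1$,
$$r(0)=1,\qquad r(s+t)\le r(s)\bar r(t),\qquad R(t):=1+\int_0^tr(s)\,ds\to\infty .$$
The ratio $\bar r/R$ is then bounded. The main examples are
$$r_a(t):=(1+t)^{a-1}\quad(a>0),\qquad r_{c,\beta}(t):=e^{c(1+t)^\beta-c}\quad(c>0,\ 0<\beta\le1).$$

Given an invariant state $\pi$, we use the following operator version of the time-dependent drift condition of Tuominen and Tweedie [19].

**D**$(r)$. There exist forms $(V_t)_{t\ge0}$ and a compact operator $K\ge0$ such that $\sup_t\pi(V_t)/\bar r(t)<\infty$ and
$$P^uV_{t+u}\le V_t+\int_0^ur(t+s)\,P^s(K-1)\,ds\qquad\text{for all }t,u\ge0.\tag{4}$$

Formally, (4) reads $(\partial_t+\mathcal L)V_t\le r(t)(K-1)$.

**2. Statements of the results.** Our first theorem turns a drift condition into a rate of convergence. It does not require $\pi$ to be faithful.

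THEOREM 1. *Assume that the semigroup is ergodic and that* **D**$(r)$ *holds.*

(i) *If $\bar r=O(R^{1-\eta})$ for some $\eta\in(0,1]$, as is the case for $r_a$, then there is a constant $C$ such that for all states $\rho$,*
$$\int_0^\infty r(t)\,\Delta(\rho_t)\,dt\le C\rho(1+V_0).$$
*In particular, $R(t)\Delta(\rho_t)\to0$ whenever $\rho(V_0)<\infty$.*

(ii) *For any rate $r$, there are $\vartheta>0$ and $C$ such that $\Delta(\rho_t)\le C\{\rho(1+V_0)/R(t)\}^\vartheta$ for all $\rho$ and $t$. If $\bar r=o(R)$, any $\vartheta\in(0,1)$ is allowed.*

The proof is in Sections 4.1 and 4.2. We follow purifications of $\rho_t$ and of $\pi$. The part of the first that is orthogonal to the second plays the role of the uncoupled mass. The drift brings this part to the region seen by $K$. There, a rotation of the environment removes a fixed fraction of it at a controlled cost in $V_t$.

The next two theorems show that **D**$(r)$ is also necessary.

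THEOREM 2. *Assume that the semigroup is irreducible and has an invariant state $\pi$. Let $a>0$. Let $E$ be any finite-rank spectral projection of $\pi$ with $\pi(1-E)\le2^{-a-3}$, and set $\sigma:=(1-E)\pi/\pi(1-E)$. The following are equivalent:*

(i) **D**$(r_a)$ *holds.*

(ii) *There is a positive self-adjoint operator $M$ with $\pi(M)<\infty$ such that $\int_0^\infty(1+t)^{a-1}\Delta(\rho_t)\,dt\le\rho(M)$ for all states $\rho$.*

(iii) $\int_0^\infty(1+t)^{a-1}\Delta(\sigma_t)\,dt<\infty$.

THEOREM 3. *Assume that the semigroup is irreducible and has an invariant state $\pi$. For $0<\beta\le1$, the following are equivalent:*

(i) **D**$(r_{c,\beta})$ *holds for some $c>0$.*

(ii) *There are $c>0$ and a positive self-adjoint operator $M$ with $\pi(M)<\infty$ such that $\|\rho_t-\pi\|_1\le\rho(M)e^{-ct^\beta}$ for all $\rho$ and $t$.*

When no rate is prescribed, we obtain a converse to R2, with the exact condition on the right-hand side of the drift inequality.

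THEOREM 4. *Assume that the semigroup is irreducible. Let $f\ge1$ be a form and $K\ge0$ a compact operator. The inequality $\mathcal LV\le K-f$ has a positive self-adjoint solution $V$ if and only if there is an invariant state $\pi$ with $\pi(f)\le\pi(K)$.*

REMARK 5. Fix any unit vector $x$. By Theorem 4 and R3, an irreducible semigroup has an invariant state if and only if $\mathcal LV\le b|x\rangle\langle x|-1$ is solvable for some $b$. The smallest such $b$ is $1/\langle x,\pi x\rangle$, which is an analogue of Kac's formula.

In applications, **D**$(r)$ can be deduced from a single inequality on the generator.

COROLLARY 6. *Assume that the semigroup is irreducible or ergodic. Let $V\ge1$ be self-adjoint with compact resolvent, and suppose that*
$$\mathcal LV\le b-\phi(V)\tag{5}$$
*for a constant $b$ and one of the functions $\phi$ below, where $c>0$. Then the semigroup is ergodic and $\pi(\phi(V))\le b$.*

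(i) *Let $\phi(v)=cv^{1-\alpha}$ with $0<\alpha<1$, and set $a:=1/\alpha-1$. Then* **D**$(r_a)$ *holds. If $\rho(V^{1-\alpha})<\infty$, then for all $1<\kappa\le1/\alpha$,*
$$\lim_{t\to\infty}t^{a}\Delta(\rho_t)=0,\qquad\lim_{t\to\infty}t^{(\kappa-1)/2}\|\rho_t-\pi\|_{V^{1-\kappa\alpha}}=0.\tag{6}$$

(ii) *Let $\phi(v)=cv(1+\log v)^{1-1/\beta}$ with $0<\beta\le1$. Then $\|\rho_t-\pi\|_1\le C\rho(V^{1/2})e^{-c't^\beta}$ for some $C,c'>0$.*

REMARK 7. The exponent of the $f$-norm in (6) is half of that in R1. The cause is coherence. If $x\perp y$ are unit vectors, the mixture giving weight $\varepsilon$ to $y$ is at trace-norm distance $2\varepsilon$ from $x$, whereas the superposition $\sqrt{1-\varepsilon}\,x+\sqrt\varepsilon\,y$ is at distance $2\sqrt\varepsilon$. Proposition 9 shows that no exponent in (6) can be improved.

REMARK 8. The constants in Theorem 1 come from a compactness argument and are not explicit. The converse theorems produce **D**$(r)$, and we do not claim that the single inequality (5) is necessary. Semigroups with several invariant states, and convergence jointly with a reference system, are not treated.

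**3. Examples.** From now on, $C$ denotes a finite constant that may change from line to line.

### 3.1. *A jump process on infinitely many spins.*

Let $\mathcal H$ have an orthonormal basis indexed by the sequences in $\{0,1\}^{\{1,2,\dots\}}$ with finitely many ones. Let $N_n$ be the projection on the sequences whose $n$th entry is $1$, and let $X_n$ flip that entry. Fix $0<\alpha<1$ and set
$$a=\frac1\alpha-1,\qquad q_n=\frac{2^{-an}}{2n^2},\qquad \pi_n=\begin{pmatrix}1-q_n&\sqrt{q_n}/2\\ \sqrt{q_n}/2&q_n\end{pmatrix}>0 .$$
Spin $n$ is reset to $\pi_n$ at rate $2^{-n}$. Thus
$$\mathcal LY=i[H,Y]+\sum_{n\ge1}2^{-n}(\mathsf E_nY-Y),$$
where $\mathsf E_n$ is the partial expectation over spin $n$ in the state $\pi_n$. We allow any interaction $H=\sum_mH_m$ in which $H_m=H_m^*$ acts on the first $m$ spins and $\sum_m2^{m/\alpha}\|H_m\|<\infty$.

PROPOSITION 9. *The semigroup is irreducible, and Corollary* 6(i) *applies with $V=1+\sum_n2^{n/\alpha}N_n$. If $H=0$, then:*

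(i) *Starting from the all-zero configuration, for $1<\kappa\le1/\alpha$ and $t\ge2$,*
$$\|\rho_t-\pi\|_{V^{1-\kappa\alpha}}\ge\frac{t^{-(\kappa-1)/2}}{C\log t},\qquad\Delta(\rho_t)\ge\frac{t^{-a}}{C\log^2t}.$$

(ii) *There is no petite set, in the following sense. If a bounded $F\ge0$, a state $\nu$ and a probability $\gamma$ on $\mathbb R_+$ satisfy $\int\rho_t\,\gamma(dt)\ge\rho(F)\nu$ for all states $\rho$, then $F=0$.*

PROOF. An invariant subspace is invariant under the jump operators ([9], Section 2). Since $\pi_n>0$, these span all one-spin operators, so the subspace is trivial.

The operator $V$ has compact resolvent. Let $V^{(k)}$ be its truncation to $n\le k$. We have $\|[H_m,V^{(k)}]\|\le4\cdot2^{m/\alpha}\|H_m\|$. By subadditivity of $v\mapsto v^{1-\alpha}$,
$$\mathcal LV^{(k)}\le C-\sum_{n\le k}2^{an}N_n\le C+1-(V^{(k)})^{1-\alpha}.$$
Integrating in time and letting $k\to\infty$ gives (5).

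Now let $H=0$.

(i) We have $P^tX_n=\sqrt{q_n}+e^{-2^{-n}t}(X_n-\sqrt{q_n})$, and hence $|\rho_t(X_n)-\pi(X_n)|=e^{-2^{-n}t}\sqrt{q_n}$. With $c_n^2=2^{n(1/\alpha-\kappa)}$,
$$\pm c_nX_n\le1-N_n+c_n^2N_n\le V^{1-\kappa\alpha}.$$
Choosing $n=\lceil\log_2t\rceil$ gives the first bound. The second follows from the case $\kappa=1/\alpha$ and (1).

(ii) The projections $\Pi_n^\pm=(1\pm X_n)/2$ converge weakly to $1/2$. Given a unit vector $x$, set $x_n=\Pi_n^+x$. Apply the assumed inequality to $|x_n\rangle\langle x_n|$ and test it on $\Pi_n^-$:
$$\langle x_n,Fx_n\rangle\,\nu(\Pi_n^-)\le\int(1-e^{-2^{-n}t})\,\gamma(dt)\longrightarrow0 .$$
The lower limit of the left-hand side is at least $\langle x,Fx\rangle/8$. □

### 3.2. *A coherent Langevin sampler.*

On $\mathbb Z_+^d$, set $\langle n\rangle^2=1+\sum_i(n_i+\frac12)^2$ and consider the probability $p(n)\propto\langle n\rangle^{-k}$, where $k>d$. The aim is to prepare the vector $\psi=\sqrt p$ in $\mathcal H=\ell^2(\mathbb Z_+^d)$. Define commuting bounded operators
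$$(A_ix)(n)=\sqrt{p(n)/p(n+e_i)}\;x(n+e_i),\qquad L_i=A_i-1 .$$
The common kernel of the $L_i$ is $\mathbb C\psi$. They are lattice versions of the jump operators of [15] (see also [21]). We add the rank-one jumps $|\delta_0\rangle\langle\delta_0|L_i$ and set
$$\mathcal LY=\sum_L(2L^*YL-L^*LY-YL^*L),$$
where the sum runs over all $2d$ jump operators.

PROPOSITION 10. *The semigroup is ergodic with $\pi=|\psi\rangle\langle\psi|$. If $0<a<(k-d)/2$ and $\rho(\langle n\rangle^{2a})<\infty$, then*
$$\lim_{t\to\infty}t^a(1-\langle\psi,\rho_t\psi\rangle)=0.$$
*Starting from $\delta_0$, this fails for every $a>(k-d)/2$.*

PROOF. *Drift.* Let $v$ be a bounded function that is nondecreasing in each coordinate. Put $w(n)=v(n+e_i)-v(n)$ and $y=A_ix$. The contribution of $L_i$ to $\langle x,(\mathcal Lv)x\rangle$ is
$$-2\operatorname{Re}\sum_nw\,(\bar y-\bar x)y\le\sum_nw\,(|x|^2-|y|^2).$$
The $L_i$ therefore contribute at most the multiplication operator
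$$\mathsf Av(n)=\sum_i\Big\{v(n+e_i)-v(n)+\mathbb 1_{n_i\ge1}\frac{p(n-e_i)}{p(n)}\big(v(n-e_i)-v(n)\big)\Big\}.$$
The contribution of the rank-one jumps depends only on $v(0)$ and the $v(e_i)$.

Take $v=\langle n\rangle^q$ with $q\ge2$. This function is invariant under $n_i\mapsto-1-n_i$, so the indicator may be dropped, and Taylor's formula gives
$$\mathsf Av=q(q-2+d-k)\langle n\rangle^{q-2}+O(\langle n\rangle^{q-3}).$$
Also $\mathsf A(v\wedge m)\le\mathbb 1_{v<m}\mathsf Av$. For $q=2a+2$, letting $m\to\infty$ yields (5) with $V=v$ and $\alpha=1/(a+1)$.

*Ergodicity.* Let $\Pi=|\psi\rangle\langle\psi|$. This state is invariant, so $P^t\Pi\ge\Pi$, and $P^t\Pi$ increases to an operator $Z$ with $\mathcal LZ=0$ and $Z\psi=\psi$. For $x\in\ker Z$ we get $\sum_L\langle Lx,ZLx\rangle=0$. Thus $\ker Z$ is invariant under all the jumps, and so under the $A_i$.

Since $\ker Z\perp\psi$, it does not contain $\delta_0$. Hence $(L_ix)(0)=0$ for all $x\in\ker Z$. Replacing $x$ by $A_1^{n_1}\cdots A_d^{n_d}x$ gives $L_ix=0$ for all $i$, so $x=0$. Therefore $\ker(Z-\Pi)=\mathbb C\psi$. Every invariant state vanishes on $Z-\Pi\ge0$, so $\Pi$ is the only one.

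If $\rho(V)<\infty$, the Cesàro means of $\rho_t$ are relatively compact in trace norm by (5), so they converge to $\Pi$. Since $\rho_t(\Pi)$ is nondecreasing, it tends to $1$. Ergodicity follows by density, and Corollary 6 gives the rate.

*Lower bound.* Start from $\delta_0$. The estimate of $\mathsf Av$ and induction on even $q$ give $\rho_t(\langle n\rangle^q)\le C_q(1+t)^{q/2}$. Let $f$ be the indicator of $\{\langle n\rangle>t^{1/2+\varepsilon}\}$. Then $\rho_t(f)$ decays faster than any power of $t$, while $\pi(f)\asymp t^{-(k-d)(1/2+\varepsilon)}$. By (2), $\Delta(\rho_t)\ge\pi(f)/2$ for large $t$. □

The threshold $(k-d)/2$ is the one given by Theorem 16 of [11] for the untempered Langevin diffusion with the same tails.

**4. Proofs of Section 2.**

### 4.1. *Couplings of purifications.*

For a vector $\chi\in\mathcal H\otimes\mathcal E$ and a form $W$, let $|\chi|_W^2$ be the expectation of $W$ under the marginal of $|\chi\rangle\langle\chi|$ on $\mathcal H$. Then $|\cdot|_W$ is a seminorm with values in $[0,\infty]$, and $|B\chi|_W\le\|B\|\,|\chi|_W$ when $B$ acts on $\mathcal E$ only.

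A *coupling of $\rho$* is a pair of unit vectors $\xi,\omega\in\mathcal H\otimes\mathcal E$ with marginals $\rho$ and $\pi$ and with overlap $\langle\omega,\xi\rangle\ge0$. Set
$$\zeta:=\xi-\langle\omega,\xi\rangle\omega,\qquad m:=\|\zeta\|^2=1-\langle\omega,\xi\rangle^2 .$$
We call $m$ the *mass* of the coupling, and the marginal $\mu$ of $|\zeta\rangle\langle\zeta|$ its *defect*. This notion differs from the couplings of Kümmerer and Schwieger [14], which are joint states of two copies of the system.

By Uhlmann's theorem [20], $\Delta(\rho)$ is the smallest mass of a coupling of $\rho$. The triangle inequality $|\xi|_f\le|\omega|_f+|\zeta|_f$, together with the symmetry of the fidelity, gives (2). Expanding $\xi=\sqrt{1-m}\,\omega+\zeta$ gives
$$\|\rho-\pi\|_f\le m\,\pi(f)+2\sqrt{\pi(f)\mu(f)}+\mu(f).\tag{7}$$

Applying a Stinespring isometry of $P^t$ to $\xi$ and $\omega$ produces a coupling of $\rho_t$, on a larger environment, with the same mass and with defect $\mu P^t$. We call this operation *transport*.

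We next measure how much a unitary on $\mathcal E$ can improve a coupling. For $m>0$, let $\Gamma$ be the marginal on $\mathbb C^2\otimes\mathcal H$ of the vector $\Phi=|0\rangle\otimes\omega+|1\rangle\otimes\zeta/\sqrt m$. Then $\Gamma_{11}=\mu/m$, and $\Gamma$ belongs to
$$\mathcal G:=\{\Gamma\ge0:\ \Gamma_{00}=\pi,\ \operatorname{tr}\Gamma_{11}\le1,\ \operatorname{tr}\Gamma_{01}=0\}.$$
Let $J=(|0\rangle\langle1|-|1\rangle\langle0|)/(2i)$ act on the factor $\mathbb C^2$. As $B$ ranges over the self-adjoint contractions of $\mathcal E$, the functional $X\mapsto\langle\Phi,(X\otimes B)\Phi\rangle$ ranges over the order interval $[-\Gamma,\Gamma]$. Consequently,
$$\max_B\frac{\operatorname{Im}\langle\omega,B\zeta\rangle}{\sqrt m}=\max_{-\Gamma\le Y\le\Gamma}\operatorname{tr}(YJ)=\|\Gamma^{1/2}J\Gamma^{1/2}\|_1=:g(\Gamma).\tag{8}$$

Let $P^t$ act on $\Gamma$ entrywise. By complete positivity, this action preserves $\mathcal G$. The middle expression in (8) shows that $g$ is increasing in $\Gamma$ and that $t\mapsto g(\Gamma P^t)$ is nondecreasing.

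LEMMA 11. *Assume ergodicity and let $K\ge0$ be compact. There are $t_*>0$ and $c_*\in(0,1]$ such that $g(\Gamma P^{t_*})\ge c_*$ for all $\Gamma\in\mathcal G$ with $\Gamma_{11}(K)\ge1/2$.*

PROOF. Let $Q$ be a finite-rank projection on $\mathcal H$, and $Q^\perp=1-Q$. If $\Gamma\ge0$, $\Gamma_{00}=\pi$ and $\operatorname{tr}\Gamma_{11}\le1$, the Cauchy–Schwarz inequality gives
$$\|\Gamma^{1/2}(|0\rangle\langle1|\otimes Q^\perp)\Gamma^{1/2}\|_1\le\pi(Q^\perp)^{1/2}.$$
Moreover, $\|\Gamma^{1/2}(J\otimes Q)\Gamma^{1/2}\|_1=g(Q\Gamma Q)$, by polar decomposition of $\Gamma^{1/2}Q$. Thus $g(\Gamma)$ and $\operatorname{tr}\Gamma_{01}$ are uniform limits, as $Q\uparrow1$, of continuous functions of the finite matrix $Q\Gamma Q$. It follows that $\mathcal G$ is weak\* compact and that $g$ is weak\* continuous on $\mathcal G$.

Suppose the lemma fails. Then there are $\Gamma^n\in\mathcal G$ with $\Gamma^n_{11}(K)\ge1/2$ and $g(\Gamma^nP^n)\to0$. Along a subsequence, $\Gamma^n\to\Gamma\in\mathcal G$. Since $K$ is compact, $\Gamma_{11}(K)\ge1/2$, so $w:=\operatorname{tr}\Gamma_{11}>0$.

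Fix $t$ and let $\Gamma'$ be a limit point of $\Gamma^nP^t$ along this subsequence. By (3), applied on $\mathbb C^2\otimes\mathcal H$, we have $\Gamma'\ge\Gamma P^t$. Hence
$$g(\Gamma P^t)\le g(\Gamma')\le\limsup_ng(\Gamma^nP^t)\le\lim_ng(\Gamma^nP^n)=0.$$
But ergodicity gives $\Gamma P^t\to\operatorname{diag}(1,w)\otimes\pi$, where $g$ takes the value $\sqrt w>0$. This is a contradiction. □

LEMMA 12. *In the setting of Lemma* 11, *let $q=1-c_*^2/2$. If a coupling $(\xi,\omega)$ of $\rho$ satisfies $\mu(K)\ge m/2$, there is a coupling $(\xi',\omega')$ of $\rho P^{t_*}$, with defect $\mu'$, such that*
$$1-\langle\omega',\xi'\rangle\le q\,(1-\langle\omega,\xi\rangle)$$
*and, for every form $W$ with $\pi(W)<\infty$,*
$$\mu'(W)^{1/2}\le(\mu P^{t_*})(W)^{1/2}+2\sqrt{m\,\pi(W)}.\tag{9}$$

PROOF. Transport the coupling by $t_*$, and keep the notation $\xi,\omega,\zeta$. If $m=0$, nothing more is needed. Otherwise, (8) and Lemma 11 give a self-adjoint contraction $B$ on the environment with $\operatorname{Im}\langle\omega,B\zeta\rangle\le-s$, where $s=c_*\sqrt m$.

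Let $U=e^{isB}$. Since $\langle\omega,B\omega\rangle$ is real and $\|U-1-isB\|\le s^2/2$,
$$\operatorname{Re}\langle\omega,U\xi\rangle\ge\langle\omega,\xi\rangle-s\operatorname{Im}\langle\omega,B\zeta\rangle-s^2/2\ge\langle\omega,\xi\rangle+c_*^2m/2.$$
Take $\omega'=\omega$, and let $\xi'$ be $U\xi$ multiplied by the phase that makes the overlap positive. The first claim follows from $m\ge1-\langle\omega,\xi\rangle$.

Up to this phase,
$$\zeta'=U\zeta+\langle\omega,\xi\rangle(U-1)\omega-\langle\omega,(U-1)\xi\rangle\,\omega.$$
Since $\|U-1\|\le\sqrt m$, the triangle inequality for $|\cdot|_W$ gives (9). □

### 4.2. *Proof of Theorem 1.*

Assume $\rho(V_0)<\infty$, and start at time $s_0=0$ from any coupling of $\rho$. Given a coupling of $\rho_{s_k}$ with mass $m_k$ and defect $\mu_k$, set
$$\tau_k:=\inf\{t\ge s_k:(\mu_kP^{t-s_k})(K)\ge m_k/2\},\qquad s_{k+1}:=\tau_k+t_*.$$
Transport the coupling to time $\tau_k$ and apply Lemma 12. This gives a coupling of $\rho_{s_{k+1}}$. The sequence $m_k$ is nonincreasing and $m_k\le2q^k$. By transport, $\Delta(\rho_t)\le m_k$ for $t\ge s_k$.

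Put
$$v_k=\mu_k(V_{s_k}),\qquad e_k^2=m_k\bar r(\tau_k),\qquad I_k=m_k\{R(s_{k+1})-R(s_k)\}.$$
We have $v_0\le2\rho(V_0)+2\pi(V_0)$. Before $\tau_k$, the transported defect gives $K$ a value at most $m_k/2$. Hence (4) implies, for $s_k\le t\le s_{k+1}$,
$$(\mu_kP^{t-s_k})(V_t)+\tfrac12m_k\{R(t)-R(s_k)\}\le v_k+Ce_k^2\,\mathbb 1_{t>\tau_k}.\tag{10}$$
Since $R\to\infty$, (9) and (10) show by induction that $\tau_k$ and $v_k$ are finite. (If $m_k=0$, then $\tau_k=s_k$.)

Define $y_k^2=1+v_k+\frac12\sum_{j<k}I_j$. Taking $t=\tau_k$ in (10) and using the monotonicity of $m_k$, we get
$$m_kR(\tau_k)\le2y_k^2.\tag{11}$$
Next take $t=s_{k+1}$ in (10) and $W=V_{s_{k+1}}$ in (9). Since $\pi(V_{s_{k+1}})\le C\bar r(\tau_k)$, Minkowski's inequality gives
$$y_{k+1}\le(y_k^2+Ce_k^2)^{1/2}+Ce_k\le y_k+C'e_k.\tag{12}$$
None of these constants depends on $\rho$.

(i) By (11) and $y_k\ge1$,
$$e_k^2\le Cm_k^\eta\,(m_kR(\tau_k))^{1-\eta}\le Cq^{k\eta}y_k^2.$$
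Then (12) gives $\sup_ky_k\le Cy_0$, and
$$\int_0^\infty r(t)\Delta(\rho_t)\,dt\le\sum_kI_k\le Cy_0^2\le C\rho(1+V_0).$$
By monotonicity, $\{R(t)-R(s)\}\Delta(\rho_t)\le\int_s^\infty r(u)\Delta(\rho_u)\,du$. Letting $t\to\infty$ and then $s\to\infty$ proves the last claim.

For later use, let $m(t)$ and $\mu(t)$ be the mass and the defect of the $k$th coupling transported to time $t\in[s_k,s_{k+1})$. The same argument and (10) give
$$R(t)m(t)\to0,\qquad\sup_t\mu(t)(V_t)<\infty.\tag{13}$$

(ii) By (11) and (12), $y_{k+1}\le y_k\{1+C(\bar r(\tau_k)/R(\tau_k))^{1/2}\}$. Thus $y_{k+1}^2\le Cq^{-Ak}y_0^2$ for some $A>0$. If $\bar r=o(R)$, every $A>0$ is allowed, because $\tau_k\ge kt_*$.

For $t\in[s_k,s_{k+1})$ we have $m_kR(t)\le2y_{k+1}^2$. Multiplying by $m_k^A\le(2q^k)^A$ gives $m_k^{1+A}R(t)\le Cy_0^2$. Take $\vartheta=1/(1+A)$. □

### 4.3. *Proofs of Theorems 2 and 3.*

We construct operators that replace the tail probabilities of a hitting-time. Fix $\ell\ge1$, $\eta>0$, a finite-rank projection $Q$ and projections $Q_0,Q_1,\dots$. Put
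$$\ell_j=2^j\ell,\qquad\theta_j=2^{-j\eta},\qquad\Theta=\prod_{j\ge0}(1+\theta_j).$$
Define recursively
$$f_0=Q^\perp,\qquad Y_j=P^{\ell_j}f_j,\qquad f_{j+1}=(1+\theta_j)\,Q_j^\perp Y_jQ_j^\perp,$$
and set
$$\varepsilon_j=\pi(f_j)=\pi(Y_j),\qquad\delta_j=2\theta_j^{-1}\|Q_jY_jQ_j\|.$$
Then $0\le f_j\le\Theta$. The Cauchy–Schwarz inequality for the form $Y_j$ gives
$$P^{\ell_j}f_j\le(1+\theta_j)Q_j^\perp Y_jQ_j^\perp+(1+\theta_j^{-1})Q_jY_jQ_j\le f_{j+1}+\delta_j.\tag{14}$$

LEMMA 13. *If $\sum_j\delta_j\bar r(2\ell_j)\le1/2$ and $\sum_j\varepsilon_jR(2\ell_j)<\infty$, then* **D**$(r)$ *holds with $K=2Q$.*

PROOF. Let $t_j=(2^j-1)\ell$, so that $t_{j+1}-t_j=\ell_j$ and $t_{j+1}\le2\ell_j$. Set $F_s=P^{s-t_j}f_j$ for $t_j\le s<t_{j+1}$, and
$$V_t=2\int_0^\infty r(t+s)F_s\,ds.$$
Then $V_t\le\bar r(t)V_0$ and $\pi(V_0)\le2\sum_j\varepsilon_jR(2\ell_j)<\infty$.

By (14), $P^uF_s\le F_{s+u}+\sum_j\delta_j\mathbb 1\{s<t_{j+1}\le s+u\}$. Therefore
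$$P^uV_{t+u}\le2\int_u^\infty r(t+s)F_s\,ds+2\sum_j\delta_j\int_0^ur(t+s+t_{j+1})\,ds .$$
The last term is at most $\int_0^ur(t+s)\,ds$. Since $F_s=1-P^sQ$ for $s<\ell$, this is (4) for $u\le\ell$. The semigroup property extends it to all $u$. □

PROOF OF THEOREM 2. By R3, the semigroup is ergodic and $\pi$ is faithful. In particular, a form with finite mean under $\pi$ is densely defined. Thus (i) implies (ii) by Theorem 1. Since $\sigma$ is dominated by a multiple of $\pi$, (ii) implies (iii).

Assume (iii). Take $Q_j=E$ for all $j$, and $\eta=\min(a,1)$. Let $\lambda>0$ be the smallest eigenvalue of $\pi$ on the range of $E$. Then $\pi\ge\lambda E$, so $\|EY_jE\|\le\varepsilon_j/\lambda$. For $r=r_a$, both $\theta_j^{-1}\bar r(2\ell_j)$ and $R(2\ell_j)$ are at most $C\ell_j^a$. Both series in Lemma 13 are therefore bounded by $C\sum_j\ell_j^a\varepsilon_j$, where $C$ does not depend on $\ell$ or $Q$.

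Write $p=\pi(1-E)\le2^{-a-3}$. Since $E$ commutes with $\pi$, (2) gives
$$\varepsilon_{j+1}\le2p\,\sigma_{\ell_j}(f_j)\le4p\,\{\varepsilon_j+\Theta\Delta(\sigma_{\ell_j})\}.$$
Hence $\ell_{j+1}^a\varepsilon_{j+1}\le\frac12\ell_j^a\{\varepsilon_j+\Theta\Delta(\sigma_{\ell_j})\}$. Iterating, summing and using the monotonicity of $\Delta(\sigma_t)$, we obtain
$$\sum_j\ell_j^a\varepsilon_j\le2\ell^a\pi(Q^\perp)+C\int_{\ell/2}^\infty(1+t)^{a-1}\Delta(\sigma_t)\,dt.$$
Choosing first $\ell$ and then $Q$ makes the right-hand side as small as we wish. Lemma 13 gives (i). □

PROOF OF THEOREM 3. Theorem 1(ii) and (1) show that (i) implies (ii), with $M=C(1+V_0)$.

Assume (ii). Let $\eta=1$ and $w_j=\exp(-c\ell_j^\beta/2)$, and let $Q_j$ be the spectral projection of $M$ on $[0,1/w_j]$. Markov's inequality gives
$$\varepsilon_{j+1}\le\Theta\pi(Q_j^\perp)\le\Theta\pi(M)w_j.$$
Applying (ii) to unit vectors in the range of $Q_j$ gives $\|Q_jY_jQ_j\|\le\varepsilon_j+\Theta w_j$.

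For $r=r_{c/16,\beta}$ we have $r(2\ell_{j+1})\le w_j^{-1/2}$. The second series in Lemma 13 therefore converges. The first is at most
$$2r(2\ell)\pi(Q^\perp)+C\sum_j2^jw_j^{1/2}.$$
Again choose first $\ell$ and then $Q$. □

### 4.4. *Proof of Theorem 4.*

Suppose that $V$ exists, and let $\rho(V)<\infty$. We use the averaging argument of [10]. The means $\bar\rho_t=t^{-1}\int_0^t\rho_s\,ds$ satisfy
$$1\le\bar\rho_t(f)\le\bar\rho_t(K)+\rho(V)/t.$$
A weak\* limit point $\nu$, as $t\to\infty$, thus has $\nu(K)\ge1$ and $\nu(f)\le\nu(K)$. By (3), $\nu P^s\le\nu$, and equality holds because the traces agree. Normalizing $\nu$ gives $\pi$.

For the converse we combine the vanishing-discount method of ergodic control with a $\Gamma$-limit of quadratic forms [7]. We write $X(x)=\langle x,Xx\rangle$ for bounded operators as well as for forms.

*Discounted problem.* Let $\mathsf R=\int_0^\infty e^{-t}P^t\,dt$, with Kraus operators $T_i$. Take bounded operators $1\le f_n\uparrow f$ and numbers $\lambda_n\uparrow1$ in $(0,1)$. Set
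$$G_n=\sum_{k\ge0}\lambda_n^k\,\mathsf R^k(K-f_n).$$
Since $\pi(G_n)\ge0$, the top $\gamma_n$ of the spectrum of $G_n$ is nonnegative. The operator $W_n=\gamma_n-G_n\ge0$ therefore satisfies
$$A_n:=W_n+K=f_n+\lambda_n\mathsf RW_n+(1-\lambda_n)\gamma_n\ge f_n+\lambda_n\mathsf RW_n\ge1.\tag{15}$$

Choose unit vectors $z_n$ with $W_n(z_n)\to0$. Passing to a subsequence, assume that $z_n\rightharpoonup z$ and that $A_n^{-1}\to B$ in the weak operator topology. By (15) and the compactness of $K$, we have $K(z)\ge1$, so $z\ne0$.

*Passage to the limit.* Let $A$ be the form of $B^{-1}$, that is,
$$A(x)=\sup_y\{2\operatorname{Re}\langle x,y\rangle-B(y)\}.$$
The range of $B$ is a core for $A$. The same variational formula for $A_n$ shows that $A(x)\le\liminf A_n(x_n)$ whenever $x_n\rightharpoonup x$.

If $x=By$, the vectors $x_n=A_n^{-1}y$ satisfy $x_n\rightharpoonup x$ and $A_n(x_n)\to A(x)$. In particular, $A\ge K$ on the core, hence everywhere. So $W:=A-K$ is a form. Since $K$ is compact, $W(x)\le\liminf W_n(x_n)$ for every weakly convergent sequence $x_n\rightharpoonup x$. This gives $W(z)=0$.

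Now evaluate (15) at $x_n=A_n^{-1}y$. Fatou's lemma gives
$$A(x)\ge f(x)+\sum_iW(T_ix)$$
for $x=By$. By lower semicontinuity, this extends from the core to all $x$. Thus $V:=\mathsf RW$ satisfies $V+f\le W+K$, and $V(z)<\infty$.

*Conclusion.* If $\rho(V)<\infty$, the function $v(t)=\rho_t(V)=e^t\int_t^\infty e^{-s}\rho_s(W)\,ds$ is locally absolutely continuous. Almost everywhere,
$$v'(t)=\rho_t(V)-\rho_t(W)\le\rho_t(K)-\rho_t(f).$$
Hence $\mathcal LV\le K-f$. In particular, $P^tV\le V+t\|K\|$, so the Kraus operators of $P^t$ preserve the subspace $\{V<\infty\}$. This subspace contains $z\neq0$, and it is dense by irreducibility. □

### 4.5. *Proof of Corollary 6.*

Put $h=b-\phi$. We need a chain rule for (5), which is available for operator monotone functions.

LEMMA 14. *Assume* (5). *Let $\Psi_t(v)\ge0$ be $C^1$ in $(t,v)$, and operator monotone in $v\in(0,\infty)$ for each $t$. Suppose that $\Psi$, $\partial_t\Psi$ and $v\,\partial_v\Psi$ are $o(v)$ as $v\to\infty$, locally uniformly in $t$. If*
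$$\partial_t\Psi+h\,\partial_v\Psi\le r(t)(C\mathbb 1_{v\le v_0}-1)\qquad(v\ge1),\tag{16}$$
*then* (4) *holds with $V_t=\Psi_t(V)$ and $K=C\mathbb 1_{V\le v_0}$.*

PROOF. Let $h_n=h\vee(-n)$ and $D_t=\int_0^tP^sh_n(V)\,ds$. By (5), $P^tV\le V+D_t$. For $\lambda\ge0$, put $G=(\lambda+V)^{-1}$ and $X=\lambda+V\wedge N$. Choi's inequality $P^t(X^{-1})\ge(P^tX)^{-1}$ [6] gives
$$P^t(X^{-1})\ge2G-G(P^tX)G\ge G-GD_tG.$$
Let $N\to\infty$. The lower right derivative of the continuous function $s\mapsto\rho_s(G)$ is then at least $-\rho_s(G^2h_n(V))$. Integrating and letting $n\to\infty$ gives, for $\rho(V)<\infty$ and $s\le t$,
$$\rho_t(\psi(V))-\rho_s(\psi(V))\le\int_s^t\rho_u((h\psi')(V))\,du\tag{17}$$
with $\psi(v)=-1/(\lambda+v)$.

By Löwner's theorem [5], an operator monotone function $\psi=o(v)$ on $(0,\infty)$ can be written as
$$\psi(v)=\psi(1)+\int_{[0,\infty)}\Big(\frac1{\lambda+1}-\frac1{\lambda+v}\Big)\,\nu(d\lambda)$$
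for a positive measure $\nu$. So (17) holds for all such $\psi$.

Fix $t$, and put $z(s)=\rho_s(\Psi_{t+s}(V))$. For $s<s'$, (17) gives
$$z(s')-z(s)\le\int_s^{s'}\big\{\rho_u((h\,\partial_v\Psi_{t+s'})(V))+\rho_s(\partial_t\Psi_{t+u}(V))\big\}\,du.$$
The integrand is jointly continuous in $(s,s',u)$, because the functions involved are $o(v)$ and $\rho_u(V)\le\rho(V)+bu$. Sum over partitions with mesh tending to zero and use (16). This proves (4) on vectors $x$ with $V(x)<\infty$. For a general $x$, apply it to $\mathbb 1_{V\le n}x$ and use lower semicontinuity. □

PROOF OF COROLLARY 6. If $\rho(V)<\infty$, then (5) gives $\bar\rho_t(\phi(V))\le b+\rho(V)/t$. Since $\phi(V)$ has compact resolvent, the means $\bar\rho_t$ have a limit point in trace norm. It is an invariant state $\pi$ with $\pi(\phi(V))\le b$. In the irreducible case, ergodicity follows from R3.

(i) Let $\varepsilon=c\alpha/2$ and $\tau=\varepsilon(1+t)$, and take
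$$\Psi_t(v)=\frac{(v^\alpha+\tau)^a-\tau^a}{a\varepsilon^a}.$$
Since $a\alpha=1-\alpha<1$, this function of $v$ maps the upper half-plane into itself, so it is operator monotone. We compute
$$\partial_t\Psi+h\,\partial_v\Psi=\varepsilon^{-a}(v^\alpha+\tau)^{a-1}(b\alpha v^{\alpha-1}-\varepsilon)-r_a(t).$$
The first term is nonpositive for $v$ larger than some $v_0$, and is at most $Cr_a(t)$ for $1\le v\le v_0$. This is (16). Also $\Psi_t(v)\le C\bar r_a(t)v^{1-\alpha}$ for $v\ge1$. Hence **D**$(r_a)$ holds, and Theorem 1 gives the first limit in (6).

Since $v^{1-\alpha}\le C\Psi_t(v)+\tau^a$, (13) shows that $\mu(t)(V^{1-\alpha})$ is bounded and that $m(t)=o(t^{-a})$. Hölder's inequality gives
$$\mu(t)(V^{1-\kappa\alpha})\le C\,m(t)^{(\kappa-1)/a}=o(t^{1-\kappa}).$$
The second limit in (6) now follows from (7).

(ii) Take $r=r_{\varepsilon,\beta}$ and $\Psi_t(v)=v^{1/2}+r(t)v^{1/4}$. With $l=1+\log v$ and $s=1/\beta-1$,
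$$\partial_t\Psi+h\,\partial_v\Psi\le r'v^{1/4}+br-\tfrac c2v^{1/2}l^{-s}-\tfrac c4rv^{1/4}l^{-s}.$$
If $l\le(1+t)^\beta$, then $r'\le\varepsilon rl^{-s}$. Otherwise $r'\le\varepsilon e^{\varepsilon l}$, which is at most $\frac c2v^{1/4}l^{-s}$ when $\varepsilon$ is small. For small $\varepsilon$, the right-hand side is thus at most $r(b-\frac c8v^{1/4}l^{-s})$ in both cases, and (16) follows.

Since $\pi(V^{1/2})<\infty$, **D**$(r)$ holds with $V_0\le2V^{1/2}$. Theorem 1(ii) and (1) complete the proof. □
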